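\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{{\mathbb Z_\ell}}
\newcommand{\Fl}{{\mathbb F_\ell}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathbf D}
\newcommand{\hD}{\widehat{\mathbf D}}
\newcommand{\Rhom}{\mathcal{R}\mathit{hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The six operations for unbounded complexes]{The six operations for sheaves on Artin stacks without boundedness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

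\begin{abstract}
We remove the boundedness conditions from the adic six operations of Laszlo and Olsson. Unbounded complexes that are lisse along one finite stratification, with virtually pro-$\ell$ monodromy and stalks of any size, are stable under all six operations. We determine the morphisms for which stalks remain finite. We also embed the constructible category in one on which the operations are everywhere defined and Verdier duality is an involution.
\end{abstract}

\maketitle

\section{Introduction}

The six operations for constructible adic complexes on Artin stacks were constructed by Laszlo and Olsson \cite{LO}. Four of them are defined only on half-bounded complexes. As direct images of bounded complexes are usually unbounded, the operations cannot be composed freely: for $q:B\mathbb G_m\to S$, the complex $q_!q^*q_*\Zl$ already lies outside the theory. The purpose of this paper is to remove this restriction.

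Fix a prime $\ell$ and a noetherian $\Z[1/\ell]$-scheme $S$ which is either regular of dimension $\le1$ or quasi-excellent of finite dimension. A \emph{stack} is a quasi-separated Artin stack locally of finite type over $S$. All functors are derived.

Let $\Lambda$ be a commutative solid $\Zl$-algebra, for example a complete discrete valuation ring of residue characteristic $\ell$ with its topology. In the unbounded derived category $\D(\X,\Lambda)$ of solid sheaves we define the subcategory $\D_s(\X,\Lambda)$ of \emph{stratifiable} complexes (\ref{types}). On a scheme, the condition is that all cohomology sheaves be lisse along one finite stratification, with monodromy on each stratum factoring through one virtually pro-$\ell$ group. Nothing is assumed about degrees or about the size of the stalks. Every bounded constructible complex is stratifiable.

\begin{thm}\label{A}
For every morphism of finite type $f:\X\to\Y$, the six operations restrict to functors
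\begin{gather*}
f_*,\,f_!:\D_s(\X,\Lambda)\to\D_s(\Y,\Lambda),\qquad
f^*,\,f^!:\D_s(\Y,\Lambda)\to\D_s(\X,\Lambda),\\
\Rhom:\D_s(\X,\Lambda)^{\rm op}\times\D_s(\X,\Lambda)\to\D_s(\X,\Lambda),\\
\otimes:\D_s(\X,\Lambda)\times\D_s(\X,\Lambda)\to\D_s(\X,\Lambda).
\end{gather*}
\end{thm}

We next determine when stalks remain finite. Call $\Lambda$ \emph{coherent} if $A=\Lambda(*)$ is a coherent ring and $\Lambda(T)$ is flat over $A$ for all extremally disconnected $T$. Noetherian $I$-adically complete rings with $\ell\in\sqrt I$ are coherent, however singular, and so are affinoid $\mathbb Q_\ell$-algebras. Let $\D_c$ be the category of complexes each of whose cohomology sheaves is stratifiable with finitely presented stalks. Superscripts $\pm$ mean locally bounded below or above. In the setting of \cite{LO} this is the category studied there (\ref{compare}).

\begin{thm}\label{B}
Let $\Lambda$ be coherent and $f:\X\to\Y$ of finite type.
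\begin{enumerate}
\item[(i)] $f^*$ and $f^!$ preserve $\D_c$, $f_*$ preserves $\D_c^+$, $f_!$ and $\otimes$ preserve $\D_c^-$, and $\Rhom(\D_c^-,\D_c^+)\subset\D_c^+$.
\item[(ii)] Suppose $\ell\notin A^\times$. Then $f_*$ preserves all of $\D_c$ if and only if $f_!$ does, if and only if for no geometric point $x$ of $\X$ the kernel of $\mathrm{Aut}(x)\to\mathrm{Aut}(f(x))$ has an element of order $\ell$.
\item[(iii)] Suppose that $S$ is regular (or see \ref{omega}) and that $A$ is noetherian with a dualizing complex. Then Verdier duality is an involution of $\D_c$. It exchanges $\D_c^+$ with $\D_c^-$, $f^*$ with $f^!$, and $f_*|_{\D_c^+}$ with $f_!|_{\D_c^-}$.
\end{enumerate}
\end{thm}

One would most like to have unrestricted operations and biduality at the same time. No full subcategory of adic or solid complexes containing the constant sheaves has both (\ref{nogo}). They can be had by letting an object remember its dual.

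\begin{thm}\label{C}
Let $\Lambda$ be arbitrary and fix $\Omega_S\in\D_s(S,\Lambda)$. There are closed symmetric monoidal triangulated categories $\hD(\X,\Lambda)$ and, for every morphism $f$ of stacks, everywhere defined adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, with the following properties.
\begin{enumerate}
\item[(i)] $f^*$ is monoidal, and the base change, projection and K\"unneth formulas hold.
\item[(ii)] There is a dualizing object for which every object is reflexive. Duality exchanges $f_*$ with $f_!$ and $f^*$ with $f^!$.
\item[(iii)] There is a functor $\hD\to\D$ commuting with $f^*,f_*,f_!,f^!,\otimes$, and it has a fully faithful left adjoint $\iota$. In the situation of \ref{B}(iii), with $\Omega_S$ the dualizing complex, $\iota|_{\D_c}$ commutes with duality and with all operations listed in \ref{B}(i).
\item[(iv)] The objects $P$ such that $P$ and its dual have image in $\D_s$ are stable under duality and under the six operations for morphisms of finite type.
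\end{enumerate}
\end{thm}

There are two difficulties in \ref{A}. A cohomology sheaf of $f_*K$ is now an infinite limit, so we need a notion of lisse sheaf that survives all limits and colimits. This is the reason for using solid sheaves. Moreover, a single stratification has to serve for all the terms of a simplicial presentation. We find it by expressing these terms through the tensor powers of one complex.

The closest earlier work is that of Liu and Zheng \cite{LZ}. They define the operations on all adic complexes. Their constructibility theorem is over the same bases $S$, for noetherian rings with a principal ideal of definition generated by a nonzerodivisor, and it keeps the bounds of \cite{LO}. Stratifiable complexes with finite stalks are due to Behrend \cite{Be}, and Sun \cite{Sun} proved their stability over finite fields within those bounds. Our version with arbitrary stalks is an analogue of the weakly constructible complexes of \cite{KS}. Perfect constructible complexes on schemes with general coefficients are studied in \cite{BS,HRS}; coherence is the $t$-admissibility of \cite{HRS} without regularity. The ambient functors on $\D$ are those of Ruimy, Tubach and Wolf \cite{RTW}, extended to stacks by Khan's theorem \cite{Kh}. The condition in \ref{B}(ii) is an integral analogue of the safety condition of Drinfeld and Gaitsgory for $D$-modules \cite{DG}. Finally, $\hD$ is a derived form of Chu's construction \cite{Ba}. Like \cite{LO}, Theorem \ref{C} is a statement about triangulated categories, and we do not construct higher coherences for $\hD$.

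\section{Limits of solid sheaves}

\begin{pg}\label{facts}
Sheaves on a quasi-compact quasi-separated scheme $X$ are pro-\'etale sheaves, with the size conventions of \cite{RTW}. Derived categories are regarded as stable $\infty$-categories. The w-contractible affine objects $W$ generate the topos. They are the w-local affine schemes that are strictly henselian at closed points and have extremally disconnected $\pi_0$ \cite[1.5, 1.8]{BS}. Sections over $W$ commute with all limits and colimits of abelian sheaves. Hence products are exact and $K=\lim\tau_{\ge-n}K$.

The \emph{stalk} $K_x$ at a geometric point is the pullback of $K$, a complex of condensed modules. A condensed module $N$ defines a constant sheaf $N_X$, with $N_X(W)=N(\pi_0W)$. A \emph{finite} sheaf is a constructible \'etale sheaf of finite $\ell$-groups.

We use the following results. For (a) and (b) see \cite[\S1]{RTW}, which adapts \cite[VII.1, VII.2]{FS} to schemes.

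(a) The solid sheaves of $\Zl$-modules are the filtered colimits of cofiltered limits of finite sheaves. They are stable under limits, colimits, extensions and pullback. The category $\D(X,\Lambda)$ of complexes of $\Lambda_X$-modules with solid cohomology is a symmetric monoidal localization of the derived category of all $\Lambda_X$-modules. If $V=\lim V_\alpha$ is affine pro-\'etale over $X$, the localization of the free sheaf $\Zl[V]$ is $\Zl[[V]]=\lim\Zl[V_\alpha]$.

(b) Let $F=\lim F_j$ be a cofiltered limit of finite sheaves. The higher limits vanish. We have $\Rhom(F,G)=\colim\Rhom(F_j,G)$ for $G$ finite, and $\Rhom(F,-)$ commutes with filtered colimits of solid sheaves; likewise for global $\RHom$. By truncation this extends to $C=\lim C_j$, where the $C_j\in\D^{\le0}$ have finite cohomology sheaves, and then $\mathcal H^iC=\lim\mathcal H^iC_j$.

(c) On $S$-schemes of finite type, $\D(-,\Lambda)$ is a six-functor formalism, given by a lax symmetric monoidal functor on correspondences. It has $f_!=f_*$ for proper $f$, localization triangles and Poincar\'e duality \cite[Introduction]{RTW}. As it satisfies \'etale descent, it extends to stacks, with $\D(\X,\Lambda)$ the limit over smooth $\X$-schemes \cite[Introduction]{Kh}. So $f_!$ exists for every morphism of stacks and satisfies base change and the projection formula. For smooth $u$, the functor $u^*$ has a left adjoint $u_\sharp$ with the same two properties, and $u_\sharp u^*=u_!u^!$. The functor $u^!$ is $u^*$ twisted by an object locally isomorphic to $\Lambda(d)[2d]$. If $u$ is also surjective, descent gives
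\begin{equation}\label{descent}
\colim_{[n]\in\Delta^{\rm op}}(u_\sharp u^*)^{n+1}K\simeq K\simeq\lim_{[n]\in\Delta}(u_*u^*)^{n+1}K.
\end{equation}

(d) Let $f:X\to Y$ be a morphism of $S$-schemes of finite type. The $R^if_*$ of a finite sheaf are finite (\cite[Th.\ finitude 1.1]{SGA}, \cite[XIII 1.1.1]{ILO}). They vanish beyond a bound depending only on $f$, and for immersions only on $\dim Y$ \cite[XVIII$_A$ 1.1]{ILO}.
\end{pg}

\begin{defn}
An exact functor from $\D(X,\Zl)$ to complexes of sheaves, or to spectra, is \emph{bicontinuous} if it commutes with limits, maps $\D^{\ge0}$ into $\D^{\ge-c}$ for some $c$, and commutes with filtered colimits in $\D^{\ge0}$.
\end{defn}

Composites and cones of bicontinuous functors are bicontinuous.

\begin{lem}\label{dev}
Let $\Phi$ be bicontinuous, and let $\mathcal N$ be a stable full subcategory of its target closed under limits and colimits, for example $0$. Let $\mathcal S$ be a class of finite sheaves with $\Phi(\mathcal S)\subset\mathcal N$. Then $\Phi(K)\in\mathcal N$ whenever each $\mathcal H^iK$ is a filtered colimit of cofiltered limits of members of $\mathcal S$.
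\end{lem}
\begin{proof}
By \ref{facts}(b) these limits are also derived limits. This gives the claim for sheaves, hence for bounded complexes. Use $K=\colim\tau_{\le n}K$ for $K$ bounded below, and then $K=\lim\tau_{\ge-n}K$.
\end{proof}

\begin{lem}\label{bicont}
For a morphism $g:X'\to X$ of quasi-compact quasi-separated schemes, $g^*$ and $g_*$ are bicontinuous and preserve solid complexes. If $X'$ and $X$ are separated schemes of finite type over $S$, then $g_!$ and $g^!$ are bicontinuous.
\end{lem}
\begin{proof}
That $g^*$ commutes with limits is known from \cite{Wo}; here is the argument. Take both schemes affine. For $W$ affine over $X'$, let $W^h$ be the limit of the affine \'etale $X$-schemes under $W$. The presheaf pullback of $F$ is $W\mapsto F(W^h)$. It takes finite disjoint unions to products, so sheafification does not change it on w-contractible $W$. Thus $g^*$ commutes with products of sheaves, and by exactness with all limits.

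The functor $g_*$ is bicontinuous because the topoi are coherent. It takes finite sheaves to torsion \'etale complexes, so it preserves solid complexes by \ref{dev}. If $j$ is open with complement $i$, then $j_!$ and $i^!$ are the fibres of $j_*\to i_*i^*j_*$ and $i^*\to i^*j_*j^*$. Conclude by compactifying $g$, or by factoring it locally through an affine space.
\end{proof}

\begin{pg}\label{power}
These four functors commute with forgetting a $\Lambda$-module structure. For $p:V\to X$ affine pro-\'etale and $L$ solid, $\Rhom(\Lambda[V],L)=p_*p^*L$ is solid. Hence the internal Hom of $\D(X,\Lambda)$ is the one of the pro-\'etale topos.

For a complex $M$ of condensed $\Lambda$-modules put $K^M=\Rhom(M_X,K)$. This operation commutes with direct images. On solid complexes it also commutes with pullbacks, hence with extension by zero. Indeed, both sides turn colimits in $M$ into limits, so we may take $M=\Lambda[T]$ with $T$ profinite. Then $K^M=p_*p^*K$ for $p:X\times T\to X$. By \ref{dev} we may take $K$ finite, in which case $p_*p^*K=K\otimes C(T,\Z)$.
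\end{pg}

\section{Stratifiable complexes}

\begin{pg}
From now on $X,Y,Z$ denote separated schemes of finite type over $S$. A \emph{stratum} is such a scheme which is affine, integral and geometrically unibranch. Every integral $X$ has an open stratum. This is clear for quasi-excellent $S$. If $S$ is regular of dimension $\le1$, a dense open of $X$ is universally homeomorphic to a smooth scheme over a finite radicial cover of a regular subscheme of $S$, and so is geometrically unibranch.

Let $U$ be a stratum with generic point $\eta$, and let $x$ be the spectrum of a separable closure of $k(\eta)$. Then $x$ is an object of the pro-\'etale site. Put $\pi=\pi_1(U,x)$. Let $\Gamma$ be a quotient of $\pi$, with corresponding cover $U_\Gamma$. A solid $\Zl[[\Gamma]]$-module $N$ gives a sheaf $\widetilde N$ by descending $N_{U_\Gamma}$, and we call these \emph{$\Gamma$-sheaves}. The functor $N\mapsto\widetilde N$ commutes with limits and colimits.

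The modules $\Zl[[\Gamma\times T]]$, for $T$ profinite, are compact generators. Every $N$ is therefore a filtered colimit of cokernels of maps between them, which are profinite $\Gamma$-modules. Thus every $\Gamma$-sheaf is a filtered colimit of cofiltered limits of finite $\Gamma$-sheaves. It also has a left resolution by sums of the sheaves $\Zl[[U_\Gamma\times T]]$.

Call a solid sheaf $F$ on $U$ \emph{lisse} if $F(W)\to F(W')$ is bijective for every map $W'\to W$ of w-contractible objects which is bijective on $\pi_0$. Taking $x\times T\to U_{(y)}\times T$, where $U_{(y)}$ is a strict localization, shows that all stalks of a lisse sheaf of $\Lambda$-modules are isomorphic $\Lambda$-modules.
\end{pg}

\begin{prop}\label{lisse}
The functor $N\mapsto\widetilde N$ is an equivalence from solid $\Zl[[\pi]]$-modules to lisse sheaves.
\end{prop}
\begin{proof}
A w-contractible $W$ lifts to $U_\pi$, so $\widetilde N$ is lisse. Conversely let $F$ be lisse. Its restriction to $\eta$ is the solid module $N=F_x$ with an action of $G=\mathrm{Gal}(x/\eta)$.

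Let $W$ be w-contractible. Its components are strict localizations of $U$, hence irreducible. So $W\times_Ux=x\times T_1$ for a profinite $G$-set $T_1$ with $T_1/G=\pi_0W$. A section of $T_1\to\pi_0W$ gives a cover $x\times\pi_0W\to W_\eta$. In
$$F(W)\to F(W_\eta)\to F(x\times\pi_0W)$$
the composite is bijective and the second map is injective. Hence $F$ is the underived direct image of $F|_\eta$. It remains to show that $H=\ker(G\to\pi)$ acts trivially on $N$.

Take $W$ covering $U$ and put $B=\{(g,t)\in G\times T_1:gt=t\}$. The stabilizers of the points of $T_1$ are inertia groups, and every inertia group lies in one of them. So the image of $B$ in $G$ topologically generates $H$. Let $(\gamma,t):T\to B$ be a map with $T$ extremally disconnected. Then $W_T=W\times_{\pi_0W}T$ is w-contractible. The map $x\times T\to W_T$ given by $t$ is bijective on $\pi_0$ and invariant under $\gamma$. Therefore $\gamma$ acts trivially on $N(T)=F(W_T)$.

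It follows that the map $\Zl[[H\times B]]\to\Zl[[H]]$ given by $(h,g,t)\mapsto h(g-1)$ has zero composite with the map to the solid module $\underline{\mathrm{End}}(N)$. Its image is compact and dense in the augmentation ideal, so it is the whole of that ideal. Thus $H$ acts trivially.
\end{proof}

A quotient $\Gamma=\pi/\Delta'$ is \emph{admissible} if $\Delta'$ is the kernel of the maximal pro-$\ell$ quotient of an open normal subgroup $\Delta\subset\pi$. Any finite set of virtually pro-$\ell$ quotients is dominated by an admissible one. An admissible $\Gamma$ has only finitely many simple finite $\ell$-torsion modules, since $\Delta$ acts trivially on them.

\begin{lem}\label{serre}
For admissible $\Gamma$, the $\Gamma$-sheaves are stable under limits, colimits and extensions.
\end{lem}
\begin{proof}
Only extensions need an argument. An extension of lisse sheaves is lisse, so by \ref{lisse} it comes from an extension $0\to N'\to N\to N''\to0$ of $\pi$-modules. The map $\delta\mapsto\delta-1$ is a homomorphism from $\Delta'$ to the solid module $\underline{\mathrm{Hom}}(N'',N')$. It factors through a homomorphism to a profinite $\Zl$-module. As $\Delta'$ has no quotient of order $\ell$, it is zero.
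\end{proof}

\begin{defn}\label{types}
A \emph{type} $\tau$ on $X$ consists of a partition into strata $U_1,\dots,U_r$, each open in the reduced complement of the preceding ones, and admissible quotients $\Gamma_k$ of $\pi_1(U_k)$. Let $\D_\tau$ be the category of complexes $K$ such that $\mathcal H^iK|_{U_k}$ is a $\Gamma_k$-sheaf for all $i$ and $k$. With a single stratum we write $\D_\Gamma$.

A type on a quasi-compact stack $\X$ is a smooth presentation $u:X\to\X$ together with a type $\tau$ on $X$. We put $\D_\tau=\{K:u^*K\in\D_\tau\}$. A complex on a stack is \emph{stratifiable} if on each quasi-compact open it lies in some $\D_\tau$. A functor is \emph{uniform} if it maps each $\D_\tau$ into some $\D_{\tau'}$.
\end{defn}

\begin{lem}\label{basic}
{\rm(i)} Each $\D_\tau$ is a stable subcategory closed under limits, colimits and truncations.

{\rm(ii)} Pullback functors between quasi-compact stacks are uniform. Any two categories $\D_\tau$ lie in a third, which can be defined on any given presentation.
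\end{lem}
\begin{proof}
Part (i) follows from \ref{serre} and \ref{bicont}. For types on schemes, (ii) follows by refining stratifications and taking images of fundamental groups in the $\Gamma_k$.

A map to $\X$ lifts \'etale locally to a presentation. So it remains to show, for an \'etale cover $e:X'\to X$ and a type $\tau'$ on $X'$, that all $K$ with $e^*K\in\D_{\tau'}$ have a common type on $X$. Stratify $X$ so that each stratum $U$ has a connected finite \'etale cover $U'$ mapping over $X$ to a stratum of $\tau'$. The $\mathcal H^iK|_U$ are lisse, since w-contractible objects lift to $U'$. The open subgroup $\pi_1(U')$ acts on them through a fixed virtually pro-$\ell$ quotient, and hence so does $\pi_1(U)$.
\end{proof}

In particular, twisting by an object locally isomorphic to $\Lambda(d)[2d]$ is uniform, because $\Z_\ell^\times$ is virtually pro-$\ell$.

\section{The functors $f_*$, $f_!$ and $f^!$ for schemes}

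\begin{prop}\label{schemes}
For $f:X\to Y$ the functors $f_*$, $f_!$ and $f^!$ are uniform and of finite cohomological amplitude.
\end{prop}
\begin{proof}
We treat $f_*$; the proof for the others is the same. An object of $\D_\tau$ has a finite filtration with graded pieces $u_!L$, where $u:U\to X$ is a stratum and $L\in\D_\Gamma$. By \ref{facts}(d) one type $\tau'$ on $Y$ contains $f_*u_!L$ for the finitely many simple finite $\Gamma$-sheaves $L$, hence for all finite ones. Apply \ref{dev} to $f_*u_!$ with $\mathcal N=\D_{\tau'}$.

The bounds of \ref{facts}(d) pass to solid sheaves by \ref{facts}(a),(b), and to unbounded complexes by $K=\lim\tau_{\ge-n}K$.
\end{proof}

For \ref{B} we must also control the stalks. We attach cells, in the manner of Wall's finiteness theory \cite{Wa}. For spectra write $H^i=\pi_{-i}$.

\begin{lem}\label{cells}
Let $U$ be a stratum and $\Gamma$ admissible. Let $F$ be a bicontinuous functor from $\D(U,\Zl)$ to spectra such that $\bigoplus_iH^iF(L)$ is finite for all finite $\Gamma$-sheaves $L$. Then, among exact functors on $\D^b_\Gamma$, the functor $F$ lies in the thick subcategory generated by $\varphi=R\Gamma(x,-)$.
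\end{lem}
\begin{proof}
We first represent $\varphi$. Let $\mathcal C$ be the category of bounded complexes in degrees $\le0$ whose cohomology sheaves are finite $\Gamma$-sheaves. It has finite limits, obtained by truncation, and $\Omega^\infty\varphi$ preserves them. So the pairs $(C,v)$ with $C\in\mathcal C$ and $v\in\Omega^\infty\varphi(C)$ form a cofiltered category, and $\colim\Map(C,-)=\Omega^\infty\varphi$ on $\mathcal C$.

Put $\mathcal P=\lim C\in\D_\Gamma$. The points $v$ define a map $\RHom(\mathcal P,-)\to\varphi$. By \ref{facts}(b) its source is bicontinuous, and it is an isomorphism on finite $\Gamma$-sheaves. By \ref{dev} it is an isomorphism on $\D_\Gamma$. Let $R=\Zl[[\Gamma]]$ and let $\mathfrak a$ run over its open two-sided ideals. The pro-objects $(\mathcal H^0C)$ and $(R/\mathfrak a)$ both represent the fibre functor on finite $\Gamma$-sheaves. Hence $\mathcal H^0\mathcal P=\widetilde R$, and $\mathrm{Hom}(\mathcal P,\mathcal P)=H^0\varphi(\mathcal P)=\mathrm{End}(\widetilde R)$.

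As there are finitely many simple modules, the cohomology of $F(L)$ for finite $\Gamma$-sheaves $L$ lies in a fixed interval $[a,b]$. We argue by induction on $b-a$. The functor $H^bF$ is right exact. So, with $Q_{\mathfrak a}=H^bF(R/\mathfrak a)$, we have
$$H^bF(L)=Q_{\mathfrak a}\otimes_RL\ \text{ if }\mathfrak aL=0,\qquad
H^bF(\mathcal P)=\lim H^bF(C)=\lim Q_{\mathfrak a}.$$
Here the tensor product is underived, and the second formula uses the exactness of cofiltered limits of finite groups.

The first formula, for simple $L$, bounds the length of $Q_{\mathfrak a}/\mathrm{rad}$ independently of $\mathfrak a$. By Nakayama's lemma all $Q_{\mathfrak a}$ are generated by a fixed number $c$ of elements. The finite nonempty sets of generating $c$-tuples have nonempty limit. By Yoneda's lemma an element of this limit gives a map
$$\theta:\RHom(\mathcal P^c,-)[-b]\to F$$
which is surjective on $H^b$ for all finite $\Gamma$-sheaves. If $a<b$, the cone of $\theta$ satisfies the hypotheses with the interval $[a,b-1]$, and we are done.

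If $a=b$, then $H^bF$ is exact, so $Q_{\mathfrak a}$ is projective over $R/\mathfrak a$. By compactness again, there are compatible splittings of the maps $(R/\mathfrak a)^c\to Q_{\mathfrak a}$. They give an idempotent matrix over $R$, and so a direct summand $\mathcal P'$ of $\mathcal P^c$. The restriction of $\theta$ to $\RHom(\mathcal P',-)[-b]$ is an isomorphism on finite $\Gamma$-sheaves, hence on $\D_\Gamma$.
\end{proof}

\begin{prop}\label{stalks}
Let $f:X\to Y$, and let $K$ be a bounded stratifiable complex of $\Lambda$-modules on $X$ or $Y$, as appropriate. The stalks of $f_*K$, $f_!K$ and $f^!K$ lie in the thick subcategory of complexes of condensed $\Lambda$-modules generated by the stalks of $K$.
\end{prop}
\begin{proof}
By the formulas in the proof of \ref{bicont}, it suffices to treat $f_*u_!L$ with $L\in\D^b_\Gamma$. Let $\mathcal K$ be the thick subcategory generated by the $\Lambda[T]$, for $T$ extremally disconnected. The derived category of condensed $\Lambda$-modules is $\mathrm{Ind}(\mathcal K)$, the category of exact functors from $\mathcal K^{\rm op}$ to spectra.

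For $M\in\mathcal K$ we have $L^M\in\D_\Gamma$ by \ref{dev} and \ref{power}. It is bounded because its stalk $(L_x)^M$ is, the module $\Zl[[T]]$ being internally projective among solid modules. So an exact functor $F$ on $\D_\Gamma^b$ determines an object $M\mapsto F(L^M)$ of $\mathrm{Ind}(\mathcal K)$, and this construction is exact in $F$. It takes $\varphi$ to $L_x$. By \ref{power} it takes $R\Gamma(y,y^*f_*u_!(-))$ to $(f_*u_!L)_y$. Now apply \ref{cells}.
\end{proof}

\section{Tensor product and $\Rhom$}

\begin{lem}\label{lissehom}
On a stratum, $\D_\Gamma$ is stable under $\otimes$ and $\Rhom$.
\end{lem}
\begin{proof}
The bar resolution, whose terms are $\Lambda\otimes_\Zl\cdots\otimes_\Zl\Lambda\otimes_\Zl K$, reduces us to $\Lambda=\Zl$. Write $K=\colim\tau_{\le n}K$. Write $L=\colim\tau_{\le n}L$ in the case of $K\otimes L$, and $L=\lim\tau_{\ge-n}L$ in the case of $\Rhom(K,L)$. After these reductions, each cohomology sheaf of the result depends only on bounded truncations. So we may take $K$ and $L$ to be sheaves.

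By resolving, we may take $K=\Zl[[V]]$ with $p:V=U_\Gamma\times T\to U$, and for the tensor product also $L=\Zl[[V']]$. Then $K\otimes L=\Zl[[V\times_UV']]$ is of the same form. The functor $\Rhom(K,-)=p_*p^*$ takes a finite $\Gamma$-sheaf to a filtered colimit of finite $\Gamma$-sheaves, so it preserves $\D_\Gamma$ by \ref{dev}.
\end{proof}

\begin{prop}\label{hom}
Let $\tau$ be a type on a quasi-compact stack. Then $\D_\tau\otimes\D_\tau\subset\D_\tau$, and there is a type $\tau'$ with $\Rhom(\D_\tau,\D_\tau)\subset\D_{\tau'}$.
\end{prop}
\begin{proof}
Both operations commute with smooth pullback, so we work on a scheme. The tensor product commutes with restriction to strata, and \ref{lissehom} applies. Let $j$ be the inclusion of the first stratum and $i$ that of its complement. There is a triangle
\begin{equation}\label{homtri}
i_*\Rhom(i^*K,i^!L)\to\Rhom(K,L)\to j_*\Rhom(j^*K,j^*L).
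\end{equation}
The third term has a fixed type by \ref{lissehom} and \ref{schemes}. The complexes $i^*K$ and $i^!L$ have a fixed type by \ref{schemes}, and so the first term has one by noetherian induction.
\end{proof}

\section{Computing direct images using a presentation}

The following is a uniform version of \ref{A}. It implies \ref{A} by restriction to quasi-compact opens.

\begin{thm}\label{uniform}
For a morphism $f:\X\to\Y$ of quasi-compact stacks, the functors $f^*$, $f^!$, $f_*$ and $f_!$ are uniform.
\end{thm}
\begin{proof}
For $f^*$ this is \ref{basic}. For $f^!$, choose affine presentations $u,v$ and a map $g$ of schemes with $fu=vg$, and use $u^!f^!=g^!v^!$ and \ref{schemes}.

Both direct images commute with smooth base change, so assume that $\Y$ is an affine scheme. Let $u:X\to\X$ be an affine presentation and put $E=u_\sharp\Lambda$. Suppose for the moment that $E$ is stratifiable. The projection formula gives $u_\sharp u^*=E\otimes(-)$, and by adjunction $u_*u^*=\Rhom(E,-)$. So \eqref{descent} gives
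\begin{equation}\label{formula}
\begin{aligned}
f_!K&=\colim_{[n]\in\Delta^{\rm op}}\,(fu)_!\,u^!(E^{\otimes n}\otimes K),\\
f_*K&=\lim_{[n]\in\Delta}\,(fu)_*\,u^*\Rhom(E^{\otimes n},K).
\end{aligned}
\end{equation}
Given $\tau$, enlarge it so that $\D_\tau$ contains $E$. By \ref{hom}, all the powers $E^{\otimes n}$ lie in $\D_\tau$. Hence one type contains $E^{\otimes n}\otimes K$ and $\Rhom(E^{\otimes n},K)$ for all $n$ and all $K\in\D_\tau$. Apply \ref{schemes} to the single morphism $fu$. We obtain one $\D_{\tau'}$ containing every term of \eqref{formula}. It contains the colimit and the limit by \ref{basic}(i).

It remains to see that $E=u_!u^!\Lambda$ is stratifiable. If $\X$ is an algebraic space, take $u$ \'etale. Its base change to $X$ is a morphism of separated schemes, so \ref{schemes} applies. This proves the theorem for all representable morphisms. In general $u$ is representable, and this case applies to it.
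\end{proof}

\begin{rem}
The stratification in \ref{A} cannot be allowed to vary with the degree. If the $i_n$ are infinitely many distinct closed points of a curve, the tensor product of $\bigoplus i_{n*}\Lambda[n]$ and $\bigoplus\Lambda[-n]$ has $\mathcal H^0=\bigoplus i_{n*}\Lambda$.
\end{rem}

\section{Constructible complexes}

\begin{pg}\label{fp}
Let $\Lambda$ be coherent. The functor $M\mapsto M\otimes_A\Lambda$ is exact and fully faithful on finitely presented $A$-modules, and we call its values \emph{finitely presented}. Resolutions by finite free modules show that it commutes with Tor and internal Ext. In particular its image is closed under extensions. So the \emph{constructible} sheaves, those which are stratifiable with finitely presented stalks, are closed under kernels, cokernels and extensions.

Suppose that $A$ is noetherian and $I$-adically complete with $\ell\in\sqrt I$, and put $\Lambda(T)=C(T,A)$. This is the completion of a flat module, hence flat. So $\Lambda$ and its localizations are coherent. For such a complete ring the monodromy condition on a single sheaf is automatic: the open subgroup acting trivially on $M/IM$ acts on each $M/I^nM$ through an $\ell$-group.
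\end{pg}

\begin{proof}[Proof of \ref{B}(i)]
For morphisms of schemes, the four functors preserve $\D_c^b$ by \ref{schemes} and \ref{stalks}. They preserve $\D_c$ by finite amplitude. The assertions on $f^*$ and $f^!$ for stacks follow as in \ref{uniform}.

For $\otimes$ and $\Rhom$ we reduce to sheaves on a scheme. The tensor product is handled by \ref{hom} and \ref{fp}. On a stratum where both sheaves are lisse, $\Rhom$ has lisse cohomology, and its stalk at $x$ is the $\Rhom$ of the stalks. So it lies in $\D_c^+$ there, and we conclude by \eqref{homtri} and noetherian induction.

For direct images we repeat the two steps of \ref{uniform}. In each of them $E$ is already known to be in $\D_c$, and $E\in\D^{\le0}$ because $u^*$ is $t$-exact. For $K\in\D_c^-$ the terms of the first formula in \eqref{formula} are constructible and uniformly bounded above. For $K\in\D_c^+$ those of the second are constructible and uniformly bounded below. Thus only finitely many terms contribute to each cohomology sheaf.
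\end{proof}

\begin{proof}[Proof of \ref{B}(ii)]
Suppose that there are no elements of order $\ell$. We may take $\Y$ to be an affine scheme. The four functors attached to an immersion preserve $\D_c$. By the two localization triangles and noetherian induction, we may therefore replace $\X$ by any nonempty open of $\X_{\rm red}$. So let $q:\X\to Z$ be a gerbe over an integral affine scheme \cite[Tag 06RC]{SP}. As $f$ factors through $q$, it suffices to treat $q$.

The question is \'etale local on $Z$, and finite universal homeomorphisms induce equivalences on $\D$ and $\D_c$. Spreading out from the generic point, we may assume that $\X=BG$, where $G$ is smooth and $G/G^0$ is finite \'etale of degree $m$. In a geometric fibre the maximal smooth connected affine subgroup contains no nontrivial torus, so it is unipotent. Elements of order $\ell$ lift along extensions by connected unipotent groups. By Chevalley's theorem, the fibres of $G^0$ are thus unipotent and $m$ is prime to $\ell$.

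Factor the presentation $s:Z\to BG$ through $BG^0$. The first map has affine spaces as geometric fibres, so $(-)_\sharp$ takes $\Lambda$ to $\Lambda$. The second is finite \'etale of degree $m$. Hence $s_\sharp\Lambda\to\Lambda$ splits, and every $K$ is a direct summand of $s_!s^!K$ and of $s_*s^*K$. So $q_!K$ and $q_*K$ are summands of $s^!K$ and $s^*K$, and they lie in $\D_c$ if $K$ does.

Conversely, an element of order $\ell$ spreads out to a representable morphism $h:B(\Z/\ell)_Z\to\X$, with $Z$ nonempty and affine. We have $fh=gq$, where $q:B(\Z/\ell)_Z\to Z$ and $g:Z\to\Y$. Put $M=\Lambda/\ell\Lambda\ne0$ and let $K=\bigoplus_{n\in\Z}M[n]$ be constant. By the first part, $h_!K$ and $h_*K$ lie in $\D_c$. The homology and cohomology of $\Z/\ell$ give
$$q_!K=\bigoplus_{i\ge0}K[i],\qquad q_*K=\prod_{i\ge0}K[-i].$$
So for every $r$ the complexes $f_!h_!K$ and $f_*h_*K$ have $(g_!M)^r$ and $(g_*M)^r$, respectively, as direct summands. Now $g_*M\ne0$ by adjunction, and $g_!M\ne0$ because a nonempty fibre has nonzero top cohomology with compact support. A finitely presented module cannot have all powers of a fixed nonzero module as summands. Thus neither complex lies in $\D_c$.
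\end{proof}

\subsection{Comparison with the approach of Laszlo and Olsson}\label{compare}
In the setting of \cite{LO}, let $\lambda$ be a uniformizer of $\Lambda$. The category of \cite{LO} is equivalent to that of normalized systems $(K_n)$ with constructible components \cite[\S7.7]{LZ}, which satisfies smooth descent. On a scheme, such systems correspond to derived $\lambda$-complete complexes $K$ for which $K/\lambda$ has \'etale constructible cohomology \cite[\S\S3.5, 5.3]{BS}. Objects of $\D_c$ have these properties, as one sees on strata.

Conversely, such a $K=\lim K/\lambda^n$ is solid. Fix $i$, and restrict to a stratum where $\mathcal H^j(K/\lambda)$ is locally constant for $|j-i|\le1$. Let $W'\to W$ be as in the definition of lisse sheaves. The cone $C$ of $K(W)\to K(W')$ is complete and has $H^j(C/\lambda)=0$ for $j=i-1,i$. By Nakayama's lemma $H^j(C)=0$ for these $j$, so $\mathcal H^iK$ is lisse. The complete complex $K_x(*)$ has finitely generated cohomology. The map $K_x(*)\otimes_A\Lambda\to K_x$ of complete complexes is an isomorphism modulo $\lambda$, hence an isomorphism. Thus $K\in\D_c$. The operations correspond because they commute with reduction modulo $\lambda^n$.

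\section{Duality}

\subsection{The dualizing complex}\label{omega}
Write $a$ for the structure morphism of a scheme or stack. Assume given $\omega_S\in\D_c^b(S,\Zl)$ such that, with $\omega_X=a^!\omega_S$, the complex $\omega_X\otimes\Fl$ is dualizing for $\D^b_c(X,\Fl)$ for all affine $X$. If $S$ is regular, $\omega_S=\Zl$ will do (\cite[Th.\ finitude 4.3]{SGA}, \cite[XVII 0.2]{ILO}). This is the only use of regularity in \ref{B}(iii).

For a complex $N$ of solid modules put $\Omega_N=\omega_X\otimes_\Zl N_X$. This functor of $N$ is bicontinuous, as one checks on covers of strata where the $\mathcal H^i\omega_X$ are constant. The natural map $\Omega_N\to a^!(\omega_S\otimes N_S)$ is an isomorphism for $N=\Fl$, hence for all $N$ by \ref{dev}.

\begin{lem}\label{vanish}
Let $j:U\to X$ be an open stratum in an affine scheme, with complement $i$. Let $L\in\D^b_\Gamma(U,\Lambda)$ and let $N$ be a complex of solid $\Lambda$-modules. Then $i^*\Rhom_\Lambda(j_*L,\Omega_N)=0$.
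\end{lem}
\begin{proof}
First let $\Lambda=\Zl$. We may take $L$ to be a sheaf. For finite $L$ and $N$, the claim reduces to the formula $Dj_*=j_!D$ with $\Fl$-coefficients.

Let $L=\lim L_k$ with $L_k$ finite. Then $j_*L=\lim j_*L_k$ is a limit of uniformly bounded complexes with finite cohomology sheaves. By \ref{facts}(b) the claim follows for finite $N$, and the expression is bicontinuous in $N$. So it vanishes for all $N$ by \ref{dev}. The expression turns filtered colimits in $L$ into limits, which gives the claim for all $L$.

For general $\Lambda$, put $H=\Rhom_\Zl(j_*L,\Omega_N)$. The bar resolution writes $\Rhom_\Lambda(j_*L,\Omega_N)$ as a limit of complexes $H^M$, where the $M$ are derived tensor powers of $\Lambda$ in condensed $\Zl$-modules. By \ref{power}, $i^*(H^M)=(i^*H)^M=0$, and $i^*$ commutes with the limit.
\end{proof}

\subsection{The duality theorem}
Let $\omega_A$ be a dualizing complex of $A$; by definition it has finite injective dimension. Put
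$$N=\omega_A\otimes_A\Lambda,\quad \Omega_S=\omega_S\otimes_\Zl N_S,\quad \Omega_\X=a^!\Omega_S,\quad D=\Rhom(-,\Omega_\X).$$

\begin{proof}[Proof of \ref{B}(iii)]
Biduality is smooth local and unaffected by an invertible twist of $\Omega_\X$, so we work on an affine scheme $X$. A constructible sheaf has a filtration with graded pieces $u_!L$, where $u:U\to X$ is a stratum on which $L$ and the $\mathcal H^i\omega_U$ are lisse. Since $\omega_U\otimes\Fl$ has endomorphism complex $\Fl$, the stalk of $\omega_U$ is $\Zl[k]$ for some $k$. Thus $DL$ has lisse cohomology, and its stalk is a shift of the Grothendieck dual of $L_x$. In particular $L\to DDL$ is an isomorphism.

By \ref{facts}(d), the integer $k$ and the amplitude of $u_*$ are bounded independently of $u$. As $Du_!L=u_*DL$, the functor $D$ takes constructible sheaves into a fixed $\D_c^{[-c,c]}$. By \ref{vanish}, applied on the closure of $U$, the complex $DDu_!L=Du_*DL$ vanishes off $U$. So $u_!L$ is reflexive, and hence so is every object of $\D_c^b$.

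Enlarging $c$, we have $D(\D^{\le0})\subset\D^{\ge-c}$ because $\Omega_X$ is bounded. We have $D(\D_c^{\ge0})\subset\D^{\le c}$ because $DK=\lim D\tau_{\le n}K$. So each cohomology sheaf of $DK$ and of $DDK$ depends only on a bounded truncation of $K$. This proves that $D$ is an involution of $\D_c$ exchanging $\D_c^+$ and $\D_c^-$. The isomorphisms $Df_!=f_*D$ and $Df^*=f^!D$ follow from the projection formula, and biduality together with \ref{B}(i) gives the other two.
\end{proof}

\section{Dual pairs}

\begin{rem}\label{nogo}
Let $S$ be a geometric point, $\Lambda=\Zl$ and $q:B\mathbb G_m\to S$. Then
$$q_!q^*q_*\Zl=q_!\Zl\otimes q_*\Zl=\bigoplus_{m\ge1,\ n\ge0}\Zl[2m-2n].$$
Its summand $\bigoplus_{\mathbb N}\Zl$ is not reflexive as a solid module, its bidual being its $\ell$-adic completion. In the adic category of \cite{LZ} the sum is completed. It is not reflexive there either, since modulo $\ell$ it is a vector space of infinite dimension. So \ref{C} cannot be realized in a full subcategory of either category.
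\end{rem}

\subsection{Definitions}
Now let $\Lambda$ and $\Omega_S\in\D_s(S,\Lambda)$ be arbitrary, and put $\Omega_\X=a^!\Omega_S$ and $D=\Rhom(-,\Omega_\X)$. A \emph{dual pair} $P$ on $\X$ consists of objects $P_+,P_-$ of $\D(\X,\Lambda)$ and a map $P_-\to DP_+$, or equivalently a pairing $P_+\otimes P_-\to\Omega_\X$. Dual pairs form a stable $\infty$-category, namely the opposite of the comma category $(\D\downarrow D)$. Its mapping spaces are
\begin{equation}\label{maps}
\Map(P,Q)=\Map(P_+,Q_+)\times_{\Map(P_+\otimes Q_-,\Omega_\X)}\Map(Q_-,P_-).
\end{equation}
Let $\hD(\X,\Lambda)$ be its homotopy category. As $\Map(K\otimes L,\Omega_\X)$ is symmetric in $K$ and $L$, the rule $P^\vee=(P_-,P_+)$ is an exact anti-equivalence with $P^{\vee\vee}=P$. We define the unit $\mathbf 1=(\Lambda,\Omega_\X)$ and the tensor product by
\begin{align*}
(P\otimes Q)_+&=P_+\otimes Q_+,\\
(P\otimes Q)_-&=\Rhom(P_+,Q_-)\times_{D(P_+\otimes Q_+)}\Rhom(Q_+,P_-).
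\end{align*}

Let $c=(\X\xleftarrow{g}\mathcal Z\xrightarrow{f}\Y)$ be a correspondence, with transpose $c^t$. Put $c_!=f_!g^*$, and let $c_*=f_*g^!$ be the right adjoint of $c^t_!$. The projection formula gives
\begin{equation}\label{transpose}
a_!(c_!K\otimes L)\simeq a_!(g^*K\otimes f^*L)\simeq a_!(K\otimes c^t_!L).
\end{equation}
Taking maps to $\Omega_S$ we get $c_*D\simeq Dc_!$. Hence $c$ acts on dual pairs by
$$P\mapsto(c_!P_+,\ c_*P_-),\qquad c_*P_-\to c_*DP_+\simeq Dc_!P_+.$$
In particular we obtain $f^*P=(f^*P_+,f^!P_-)$ and $f_!P=(f_!P_+,f_*P_-)$. Finally, set
$$f_*P=(f_!P^\vee)^\vee,\qquad f^!P=(f^*P^\vee)^\vee,\qquad\Rhom(P,Q)=(P\otimes Q^\vee)^\vee.$$

\begin{lem}\label{bc}
The action of correspondences on dual pairs is compatible with composition. In particular $f^*$ and $f_!$ are compatible with composition and satisfy base change.
\end{lem}
\begin{proof}
We have $(c_2c_1)_!\simeq c_{2!}c_{1!}$ and $(c_2c_1)_*\simeq c_{2*}c_{1*}$. It must be shown that \eqref{transpose} for $c_2c_1$ is the composite
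$$a_!(c_{2!}c_{1!}K\otimes L)\simeq a_!(c_{1!}K\otimes c^t_{2!}L)\simeq a_!(K\otimes c^t_{1!}c^t_{2!}L).$$
Each of the three terms is obtained by applying to $K\boxtimes L$ a composite correspondence with target $S$. Each composite is canonically the one whose apex is the fibre product of the apices of $c_1$ and $c_2$. All isomorphisms in question are the images of these canonical identifications under the functor of \ref{facts}(c), so they agree.
\end{proof}

To check the other formulas we use multilinear forms, as in Shulman's treatment of the Chu construction \cite[\S4]{Sh}. Let $\mathrm M(P^1,\dots,P^n)$ be the space of the following data: a map $\phi:P^1_+\otimes\cdots\otimes P^n_+\to\Omega_\X$ and, for each $i$, a lift to $P^i_-$ of its adjoint $\bigotimes_{k\ne i}P^k_+\to DP^i_+$. This space is symmetric in its arguments. By \eqref{maps}, $\mathrm M(P,Q)=\Map(P,Q^\vee)$.

\begin{lem}\label{forms}
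There are natural equivalences
\begin{enumerate}
\item[(i)] $\mathrm M(P\otimes Q,R^1,\dots,R^n)\simeq\mathrm M(P,Q,R^1,\dots,R^n)$;
\item[(ii)] $\mathrm M(\mathbf 1,R^1,\dots,R^n)\simeq\mathrm M(R^1,\dots,R^n)$;
\item[(iii)] $\mathrm M(f_!P,Q^1,\dots,Q^n)\simeq\mathrm M(P,f^*Q^1,\dots,f^*Q^n)$.
\end{enumerate}
\end{lem}
\begin{proof}
A lift to the fibre product $(P\otimes Q)_-$ is a pair of lifts, to $P_-$ and to $Q_-$. This gives (i). The space of lifts along the isomorphism $\mathbf 1_-\to D\mathbf 1_+$ is contractible, which gives (ii).

In (iii), the maps $\phi$ on the two sides correspond by \eqref{transpose}. The isomorphisms $f_*D\simeq Df_!$ and $f^!D\simeq Df^*$ were defined by this same identification. So in the first variable we are comparing lifts along $f_*P_-\to f_*DP_+$ with lifts of the adjoint map along $P_-\to DP_+$. They correspond under the adjunction $(f^*,f_*)$. In the variable $Q^i$ we are comparing lifts of
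$$f_!\Big(P_+\otimes\bigotimes_{k\ne i}f^*Q^k_+\Big)\to DQ^i_+$$
to $Q^i_-$ with lifts of its adjoint to $f^!Q^i_-$. They correspond under the adjunction $(f_!,f^!)$.
\end{proof}

\begin{proof}[Proof of \ref{C}]
By \ref{forms}(i),(ii), every bracketed and reordered product of $P^1,\dots,P^n$, with or without units, corepresents $R\mapsto\mathrm M(P^1,\dots,P^n,R^\vee)$. By Yoneda's lemma this gives the constraints of a symmetric monoidal structure on $\hD$, and their coherence diagrams commute. Moreover
\begin{align*}
\Map(P\otimes Q,R)&=\mathrm M(P,Q\otimes R^\vee)=\Map(P,\Rhom(Q,R)),\\
\Map(f_!P,Q)&=\mathrm M(P,f^*Q^\vee)=\Map(P,f^!Q),\\
\Map(f^*Q,P)&=\mathrm M(Q,f_!P^\vee)=\Map(Q,f_*P).
\end{align*}
These are the three adjunctions. In the same way
\begin{align*}
\mathrm M(P,f^*(Q\otimes R))&=\mathrm M(f_!P,Q,R)=\mathrm M(P,f^*Q\otimes f^*R),\\
\mathrm M(f_!(P\otimes f^*Q),R)&=\mathrm M(P,f^*Q,f^*R)=\mathrm M(f_!P\otimes Q,R).
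\end{align*}
So $f^*$ is monoidal and the projection formula holds. Base change is \ref{bc}, and the K\"unneth formula is a formal consequence of these. This proves (i). Since $P^\vee=\Rhom(P,\mathbf 1^\vee)$, part (ii) follows from the definitions.

The functor in (iii) is $P\mapsto P_+$, which visibly commutes with the five operations listed. Put $\iota K=(K,DK)$, with the identity as structure map. By \eqref{maps}, $\Map(\iota K,Q)=\Map(K,Q_+)$, so $\iota$ is a fully faithful left adjoint. It commutes with $f^*$, $f_!$ and $\otimes$ by construction, and $(\iota K)^\vee=\iota DK$ when $K$ is reflexive. For $K\in\D_c^+$, both $K$ and $f_!DK$ are reflexive by \ref{B}, whence
$$f_*\iota K=(\iota f_!DK)^\vee=\iota Df_!DK=\iota f_*K.$$
The same argument applies to $f^!$ and $\Rhom$, using the reflexivity of $f^*DK$ for $K\in\D_c$, and of $K\otimes DL$ for $K\in\D_c^-$ and $L\in\D_c^+$.

Finally, the components of each operation on dual pairs are obtained from the components of its arguments and from $\Omega_\X$ by the six operations and fibre products. As $\Omega_\X$ is stratifiable, (iv) follows from \ref{A}.
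\end{proof}

\end{document}
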